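\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pic{\mathrm{Pic}}
\newcommand\N{\mathrm{N}}
\newcommand\Eff{\mathrm{Eff}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\Mov{\mathrm{Mov}}
\newcommand\SAmp{\mathrm{SAmp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\qi{\mathbf i}
\newcommand\qj{\mathbf j}
\newcommand\qk{\mathbf k}

\title[Two pencils on mixed surfaces with $p_g=0$]{Two pencils on surfaces isogenous to\\ a product of mixed type with $p_g=0$}
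\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frapporti and Lee proved that a surface isogenous to a product of mixed type with $p_g=0$ is a Mori dream surface whose effective, nef and semiample cones coincide. We give a short proof, which starts from the same classification but requires no further machine computation. It constructs a finite morphism to $\PP^1\times\PP^1$ from a curve of genus one or two.
\end{abstract}
\maketitle

\section*{Introduction}

Mori dream spaces were introduced by Hu and Keel \cite{HK00}, who characterized them by the finite generation of the Cox ring. Among surfaces of general type, a natural testing ground for this property is given by the \textit{fake quadrics}, the minimal ones with $p_g=0$ and $K^2=8$. Some of them are not Mori dream spaces \cite{CCCK25}. A fake quadric is \textit{reducible} if it is isogenous to a product, that is, a quotient $(C_1\times C_2)/G$ of a product of curves by a free action of a finite group. If $G$ preserves the factors, the projections induce two pencils on the quotient, from which Keum and Lee \cite{KL19} deduced the Mori dream property. In the \textit{mixed} case $G$ exchanges the factors, and the projections do not descend. This case was settled by Frapporti and Lee.

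\begin{thm}[{\cite[Theorem 3.5]{FL22}}]
Every surface $S$ isogenous to a product of mixed type with $p_g=0$ satisfies $\Eff(S)=\Nef(S)=\SAmp(S)$, is a Mori dream surface, and contains no negative curve.
\end{thm}

The proof in \cite{FL22} starts from the classification of these surfaces $S=(C\times C)/G$ into five families \cite{BCG08,Fra13}, in which $C$ has genus $9$ or $17$. For the four families of genus $17$, a MAGMA search finds a group of order $768$, and a further computation shows that it acts on $C$. Then, family by family, the program sorts the graphs of $32$ or $768$ automorphisms into $G$-orbits and computes their intersection numbers. We know of no other proof. The recent paper \cite{Li26} quotes the theorem from \cite{FL22}, and \cite{Kim26} studies a different question on these surfaces, the parity of the intersection form.

Our strategy is to pass to a small quotient $B$ of $C$ such that $G$ still acts on $B\times B$. For the first family $B$ is elliptic, and the functions $\wp(x+y)$ and $\wp(x-y)$ give two pencils on $S$. The other four families are treated together. There $B$ has genus $2$ and carries an action of the quaternion group, and the two pencils come from the graphs of the automorphisms $\pm(1+u)/\sqrt{-2}$, with $u\in\{\pm\qi,\pm\qj,\pm\qk\}$. The tables of intersection numbers are replaced by the trace of one $2\times 2$ matrix.

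Like \cite{FL22}, we rely on the classification, which was itself obtained with a computer. We use from it only the two possibilities for the subgroup $G^0$ preserving the factors, and their branching indices. We need neither the groups $G$ nor explicit generating vectors, and we use no result of \cite{FL22}. We do borrow from that paper the ideas of lifting symmetries of a branch locus, of taking sums of graphs, and of obtaining semiampleness from disjoint equivalent divisors. The quaternion quotient and the associated curve of genus $2$ were used by Bonfanti \cite[Section 3]{Bon15} to study the cohomology of an unmixed surface with $\chi=2$. The automorphisms of this curve go back to Bolza \cite{Bol87}.

Section 1 reduces the theorem to the existence of a finite morphism to $\PP^1\times\PP^1$. Section 2 states the classification and defines $B$. Section 3 constructs the morphism.

\medskip
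\noindent{\bf Notation.} All varieties are complex and projective. The cones spanned by effective, movable, nef and semiample divisors in the real N\'eron--Severi space $\N^1(S)$ are written $\Eff(S)$, $\Mov(S)$, $\Nef(S)$ and $\SAmp(S)$. The groups $\ZZ_n$, $D_4$ and $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ are cyclic of order $n$, dihedral of order $8$ and quaternion, respectively.

\section{Mori dream surfaces}

\begin{definition}[{\cite[Definition 1.10]{HK00}}]\label{def:mds}
A normal variety $X$ is a \textit{Mori dream space} when the following hold.
\begin{enumerate}
\item $X$ is $\QQ$-factorial and $h^1(\mathcal O_X)=0$.
\item Finitely many semiample classes span $\Nef(X)$.
\item $\Mov(X)$ is the union of the pullbacks of the nef cones of finitely many small modifications of $X$, each satisfying (1) and (2).
\end{enumerate}
\end{definition}

The following criterion is the two-pencil argument used in \cite{KL19} for the unmixed case.

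\begin{proposition}\label{criterion}
Let $S$ be a smooth surface with $q(S)=0$ and $b_2(S)=2$ that admits a finite morphism $\psi\colon S\to\PP^1\times\PP^1$. Then $\Eff(S)=\Nef(S)=\SAmp(S)$, and $S$ is a Mori dream surface without negative curves.
\end{proposition}

\begin{proof}
The pullbacks $L_1,L_2$ of the two rulings are base point free, with $L_i^2=0$ and $L_1.L_2=\deg\psi>0$. So they form a basis of $\N^1(S)$. Each $L_i$ is both nef and effective. Hence an effective or nef class $a_1L_1+a_2L_2$ meets both $L_i$ nonnegatively, which means $a_1,a_2\geq0$. Thus all three cones equal $\RR_{\geq0}L_1+\RR_{\geq0}L_2$, and no curve is negative. As $\SAmp(S)\subset\Mov(S)\subset\Eff(S)$, Definition \ref{def:mds} holds with the identity as the only modification.
\end{proof}

\section{Surfaces isogenous to a product}

\begin{definition}
A surface is \textit{isogenous to a product of mixed type} if it has the form $S=(C\times C)/G$, where $C$ is a smooth curve of genus at least $2$, the finite group $G$ acts freely, and some element of $G$ exchanges the factors.
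\end{definition}

Let $\eta\colon C\times C\to S$ be the quotient map, and let $G^0$ be the index $2$ subgroup preserving the factors. Choose $\tau'\in G\setminus G^0$, and put $\tau:=\tau'^2$ and $\varphi(h):=\tau'h\tau'^{-1}$ for $h\in G^0$. By \cite[Propositions 3.13 and 3.16]{Cat00}, the realization of $S$ can be chosen so that $G^0$ acts faithfully on $C$ and
\begin{equation}\label{action}
h(x,y)=(hx,\varphi(h)y)\quad (h\in G^0),\qquad \tau'(x,y)=(y,\tau x).
\end{equation}

We fix such a realization and assume from now on that $p_g(S)=0$. Since $\eta$ is \'etale, $1-q(S)=\chi(\mathcal O_S)=(g(C)-1)^2/|G|>0$ and $e(S)=4\chi(\mathcal O_S)$. Therefore
\begin{equation}\label{invariants}
q(S)=0,\qquad b_2(S)=2.
\end{equation}

\begin{theorem}[{\cite{BCG08}, \cite[Table 1]{Fra13}}]\label{classification}
We have $C/G^0\cong\PP^1$, and one of the following holds.
\begin{itemize}
\item \emph{Family 1:} $G^0\cong\ZZ_2^2\times D_4$, and $C\to C/G^0$ has five branch points, all of index $2$.
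\item \emph{Families 2--5:} $G^0\cong G(128,36)$, and $C\to C/G^0$ has three branch points, all of index $4$.
\end{itemize}
\end{theorem}

Here $G(128,36)$ is the name in the Small Groups library \cite{BEO02} of the group with generators $g_1,\dots,g_7$ and relations
\begin{equation}\label{presentation}
\begin{gathered}
g_1^2=g_4,\qquad g_2^2=g_5,\qquad [g_2,g_1]=g_3,\\
[g_3,g_1]=[g_4,g_2]=g_6,\qquad [g_3,g_2]=[g_5,g_1]=g_7,
\end{gathered}
\end{equation}
the remaining squares $g_i^2$ and commutators $[g_i,g_j]$, $i>j$, being trivial.

We write $h_1,\dots,h_r\in G^0$ for the local monodromies of $C\to\PP^1$. They generate $G^0$, their product is $1$, and their orders are the branching indices.

\subsection{A quotient of small genus}

\begin{lemma}\label{quotient}
There is a characteristic subgroup $K$ of $G^0$ such that $Q:=G^0/K$ and $B:=C/K$ satisfy:
\begin{itemize}
\item[a)] $Q\cong\ZZ_2$ and $g(B)=1$ in Family 1;
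\item[b)] $Q\cong Q_8$ and $g(B)=2$ in Families 2--5, with $B\to B/Q$ branched over three points of index $4$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $K=\ZZ_2^2\times\ZZ_4$ be the subgroup generated by the elements of order $4$. The quotient of $G^0$ by its centre is $\{1,s,t,st\}\cong\ZZ_2^2$, where the coset $st$ consists of the elements of order $4$. The five involutions $h_i$ therefore map to $\{1,s,t\}$. Since they generate and have product $1$, each of $s$ and $t$ occurs a positive even number of times, hence twice. So exactly four $h_i$ lie outside $K$, and $B$ is a double cover of $\PP^1$ with four branch points.

b) By \eqref{presentation}, sending $(g_1,\dots,g_7)$ to $(\qi,\qj,-1,-1,-1,1,1)$ defines a surjection $G^0\to Q_8$. Let $K$ be its kernel. Any surjection $G^0\to Q_8$ sends the generators $h_1,h_2$ to a noncommuting pair, which an automorphism of $Q_8$ takes to $\qi,\qj$. So all these surjections have the same kernel, and $K$ is characteristic. Moreover, the images of $h_1$, $h_2$ and $h_3=(h_1h_2)^{-1}$ have order $4$, and the Hurwitz formula gives $2g(B)-2=8(-2+3\cdot\frac34)=2$.
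\end{proof}

Since $\varphi(K)=K$, the automorphism $\varphi$ descends to $Q$, and the formulas \eqref{action} define an action of $G$ on $B\times B$. The finite map
\[\pi\colon C\times C\longrightarrow B\times B\]
is $G$-equivariant. We write $\bar h\in Q\subset\Aut(B)$ for the image of $h\in G^0$.

\section{$G$-equivariant geometry of $B\times B$}

The three lemmas of this section concern Families 2--5, so $g(B)=2$. We regard $\Aut(B)$ as a group of linear maps of $V:=H^0(K_B)^\vee\cong\mathbb C^2$, whose underlying real space is $H_1(B,\RR)$. The canonical map $B\to\PP(V)$ is an equivariant double cover with six branch points and covering involution $-1$. Thus the only scalars in $\Aut(B)$ are $\pm1$, and every projectivity preserving the branch points lifts to $B$.

The representation of $Q=Q_8$ on $V$ is faithful, hence irreducible. So the elements of
\[U:=\{\pm\qi,\pm\qj,\pm\qk\}\]
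have trace $0$, and their square is the scalar $-1$. For $u,v\in U$ with $v\neq\pm u$ we have
\[(1+u)^2=2u,\qquad (1+u)(1-u)=2,\qquad (1+u)v(1+u)^{-1}=uv.\]
Thus conjugation by $1+u$ preserves $Q$, and acts on the octahedron with vertex set $U$ as a quarter turn about $u$. These quarter turns generate the rotation group of the octahedron, which is all of $\Aut(Q)\cong\mathfrak S_4$.

\begin{lemma}\label{lift}
For every $u\in U$, the linear map $f_u:=(1+u)/\sqrt{-2}$ belongs to $\Aut(B)$.
\end{lemma}

\begin{proof}
Each of the six ramification points of $B\to B/Q$ is fixed by an element of $U$, hence by $-1$. So these are the Weierstrass points, and their six distinct images in $\PP(V)$ are exactly the eigenlines of $\qi$, $\qj$ and $\qk$. Since $1+u$ normalizes $Q$, it permutes these lines. Hence $f:=c(1+u)\in\Aut(B)$ for some $c\in\mathbb C^*$. The scalar $f^2u^{-1}=2c^2$ equals $\pm1$. The trace of $f$ on $H_1(B,\ZZ)$ is $4\operatorname{Re}c$ and is an integer, which excludes $2c^2=1$. So $f=\pm f_u$.
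\end{proof}

\begin{lemma}\label{normalform}
After composing $\pi$ with an automorphism of the second factor, the action of $G$ on $B\times B$ becomes
\[h(x,y)=(\bar hx,\bar hy)\quad(h\in G^0),\qquad \tau'(x,y)=(ay,-ax),\]
where $a\in\Aut(B)$ normalizes $Q$ and $a^2\in Q$.
\end{lemma}

\begin{proof}
The conjugations by the $f_u$ generate $\Aut(Q)$, so $\varphi$ acts on $Q$ as conjugation by some $a\in\Aut(B)$. As $\varphi^2$ is conjugation by $\tau$, Schur's lemma gives $\bar\tau=\varepsilon a^2$ with $\varepsilon=\pm1$. Taking $a^{-1}y$ as the new second coordinate turns \eqref{action} into
\[h(x,y)=(\bar hx,\bar hy),\qquad \tau'(x,y)=(ay,\varepsilon ax).\]

Suppose $\varepsilon=1$. Then the diagonal $\Delta$ is $G$-invariant, as is the class
\[F:=[B\times\mathrm{pt}]+[\mathrm{pt}\times B].\]
So $\pi^*F$ and $\pi^*[\Delta]$ lie in $H^2(C\times C,\QQ)^G=\eta^*H^2(S,\QQ)$. Since $F^2=F.\Delta=2$ and $\Delta^2=-2$, the two corresponding classes on $S$ have Gram determinant $-8(\deg\pi/|G|)^2$. By \eqref{invariants} they form a basis of $H^2(S,\QQ)$. But the intersection form of $S$ is unimodular, so the Gram determinant of any rational basis is a rational square up to sign. This contradiction shows that $\varepsilon=-1$.
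\end{proof}

We keep these coordinates. For $f\in\Aut(B)$ let $\Gamma_f:=\{(x,fx)\mid x\in B\}$. The K\"unneth decomposition and the Lefschetz formula give
\begin{equation}\label{graphs}
[\Gamma_f]=F+\delta(f),\qquad \Gamma_f.\Gamma_{f'}=2-2\operatorname{Re}\operatorname{tr}_V(f^{-1}f'),
\end{equation}
where $\delta\colon\operatorname{End}_\RR(V)\to H^1(B,\RR)\otimes H^1(B,\RR)$ is the linear isomorphism coming from Poincar\'e duality. For $u\in U$ define the effective divisors
\[Z_u^+:=\Gamma_{f_u}+\Gamma_{f_{-u}},\qquad Z_u^-:=\Gamma_{-f_u}+\Gamma_{-f_{-u}}.\]
They depend only on the pair $\{\pm u\}$.

\begin{lemma}\label{triples}
For each choice of sign, the following hold.
\begin{itemize}
\item[a)] The class of $Z_u^\pm$ in $H^2(B\times B,\RR)$ is independent of $u$, and $[Z_u^+]+[Z_u^-]=4F$.
\item[b)] The divisors $Z_\qi^\pm$, $Z_\qj^\pm$, $Z_\qk^\pm$ are pairwise disjoint.
\item[c)] The group $G^0$ preserves $Z_u^\pm$, and $\tau'(Z_u^\pm)=Z_{aua^{-1}}^\pm$.
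\end{itemize}
\end{lemma}

\begin{proof}
a) The class is $2F\pm\delta(f_u+f_{-u})$, and $f_u+f_{-u}$ is the scalar $2/\sqrt{-2}$.

b) For $v\neq\pm u$, the map $f_u^{-1}f_v=\frac12(1-u)(1+v)$ has trace $1$. By \eqref{graphs}, the distinct irreducible curves $\Gamma_{f_u}$ and $\Gamma_{f_v}$ have intersection number $0$, so they are disjoint. The same holds for $\Gamma_{-f_u}$ and $\Gamma_{-f_v}$.

c) Lemma \ref{normalform} gives $h(\Gamma_f)=\Gamma_{\bar hf\bar h^{-1}}$ and $\tau'(\Gamma_f)=\Gamma_{-af^{-1}a^{-1}}$. Now use $\bar hu\bar h^{-1}=\pm u$ and $-f_u^{-1}=f_{-u}$.
\end{proof}

\begin{theorem}\label{main}
Every surface $S$ isogenous to a product of mixed type with $p_g=0$ admits a finite morphism to $\PP^1\times\PP^1$. Consequently $\Eff(S)=\Nef(S)=\SAmp(S)$, and $S$ is a Mori dream surface without negative curves.
\end{theorem}

\begin{proof}
By \eqref{invariants} and Proposition \ref{criterion}, it suffices to construct the morphism.

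\textbf{Family 1.} Choose a ramification point of $\wp\colon B\to B/Q=\PP^1$ as the origin of the elliptic curve $B$, so that $Q=\{\pm1\}$. Then $G^0$ acts on $B\times B$ by $(x,y)\mapsto\pm(x,y)$, and $\tau'(x,y)=(y,\bar\tau x)$. If $\bar\tau=-1$, the form $dx\wedge dy$ is $G$-invariant, and its pullback by $\pi$ descends to a nonzero holomorphic $2$-form on $S$. As $p_g(S)=0$, we must have $\tau'(x,y)=(y,x)$. Therefore the morphism
\[B\times B\longrightarrow\PP^1\times\PP^1,\qquad (x,y)\longmapsto\bigl(\wp(x+y),\wp(x-y)\bigr)\]
is $G$-invariant. It is finite because $(x,y)\mapsto(x+y,x-y)$ is an isogeny. Its composite with $\pi$ descends to the required morphism on $S$.

\textbf{Families 2--5.} Since $a^2\in Q$, conjugation by $a$ permutes the three pairs $\{\pm u\}$ with order at most $2$. So it fixes one of them, say $\{\pm\qi\}$. By Lemma \ref{triples} c), the divisors $2Z_\qi^\pm$ and $Z_\qj^\pm+Z_\qk^\pm$ are $G$-invariant. As $\eta$ is \'etale, there are effective divisors $D_\pm$ and $D'_\pm$ on $S$ with
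\[\eta^*D_\pm=\pi^*(2Z_\qi^\pm),\qquad \eta^*D'_\pm=\pi^*(Z_\qj^\pm+Z_\qk^\pm).\]
By Lemma \ref{triples} a) and b), the divisors $D_\pm$ and $D'_\pm$ have the same real cohomology class and are disjoint. Since $q(S)=0$, the group $\Pic(S)$ embeds in $H^2(S,\ZZ)$. Hence $mD_\pm$ and $mD'_\pm$ are linearly equivalent for some $m>0$, and they span a base point free pencil $\psi_\pm\colon S\to\PP^1$.

Put $\psi:=(\psi_+,\psi_-)$. By Lemma \ref{triples} a), the line bundle $\eta^*\psi^*\mathcal O(1,1)$ has class $8m\,\pi^*F$, which is ample. So $\psi$ contracts no curve, and is finite.
\end{proof}

\begin{remark}
An unmixed fake quadric $(C_1\times C_2)/G$ has a finite morphism to $C_1/G\times C_2/G$, which is $\PP^1\times\PP^1$ because $q=0$. Thus every reducible fake quadric is a finite cover of the quadric, and Proposition \ref{criterion} shows that all of them are Mori dream surfaces.
\end{remark}

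\end{document}
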